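# A short proof of REM universality for the dynamics of $p$-spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Arous, Bovier and Černý proved that the clock process of the random hopping dynamics of the $p$-spin model, $p\ge3$, converges to a stable subordinator along almost every trajectory of the underlying walk. We give a short, self-contained proof on their full range of parameters. Conditioning one energy to be high adds one cluster to the clock and leaves the rest almost unchanged. This gives a linear differential equation for the limiting Laplace transform. The method also yields the scale constant, the aging theorem, and the optimal threshold for the time scales.

## 1. Introduction

### The theorem

For $\sigma,\sigma'\in\{-1,1\}^N$ let $R(\sigma,\sigma')=N^{-1}\sum_l\sigma_l\sigma'_l$. Fix an integer $p\ge3$ and $\beta,\gamma>0$. Take three independent objects:

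- a centred Gaussian field $H=H_N$ on $\{-1,1\}^N$ with covariance $R(\sigma,\sigma')^p$;
- a simple random walk $Y=Y_N$ on the hypercube, started at $\mathbf 1=(1,\dots,1)$;
- i.i.d. mean-one exponential variables $e_0,e_1,\dots$.

Let $\mathcal Y$ be the $\sigma$-field generated by all the walks $Y_N$. Put
$$a=\gamma/\beta,\qquad \alpha=\gamma/\beta^2,\qquad r=\sqrt N\,e^{a^2N/2}.$$
The rescaled clock process is
$$\bar S_N(t)=\sum_{0\le j<\lfloor tr\rfloor}w_j,\qquad w_j=e_je^{\eta_j},\qquad \eta_j=\beta\sqrt N\,H(Y(j))-\gamma N .$$
Let $V_\alpha$ be the stable subordinator with $\mathbb Ee^{-\lambda V_\alpha(t)}=e^{-t\lambda^\alpha}$. Define $I$ and $\zeta(p)>0$ by
$$I(x)=\tfrac{1+x}2\log(1+x)+\tfrac{1-x}2\log(1-x)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)},\qquad \zeta(p)^2=\inf_{0<x\le1}(1+x^{-p})I(x).$$
This is the threshold of [BBC]: the exponent $\Upsilon$ in Section 3 of that paper equals $a^2x^p/(1+x^p)-I(x)$ at overlap $x>0$.

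To describe the scale constant, let $(W_k)_{k\ge0}$ and $(W_{-k})_{k\ge0}$ be independent random walks from $W_0=0$, with Gaussian steps of mean $-2p\gamma$ and variance $4p\beta^2$. Let $(\hat e_k)_{k\in\mathbb Z}$ be i.i.d. mean-one exponentials, independent of $W$. For $\alpha<1$ set
$$Q=\sum_{k\in\mathbb Z}\hat e_ke^{W_k},\qquad \kappa=\frac1{\beta\sqrt{2\pi}},\qquad K=\frac{\kappa\,\Gamma(1-\alpha)}{\alpha}\,\mathbb E\big[\hat e_0Q^{\alpha-1}\big].$$
The drift is negative, so $\hat e_0\le Q<\infty$ almost surely. Hence $0<K<\infty$.

**Theorem 1** ([BBC, Theorem 1.1], with $K$ made explicit). *Let $p\ge3$ and $0<\gamma<\min(\beta^2,\zeta(p)\beta)$. Almost surely, the law of $\bar S_N$ under $\mathbb P(\cdot\mid\mathcal Y)$ converges to the law of $(V_\alpha(Kt))_{t\ge0}$ in the Skorokhod $M_1$ topology. The function $\zeta$ is increasing, $\zeta(3)\approx1.029$, and $\zeta(p)\to\sqrt{2\log2}$ as $p\to\infty$.*

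### Previous work

The proof in [BBC] has three long parts. The first is an asymptotic analysis of a Gaussian integral of growing dimension, for an auxiliary process with independent blocks. The second is a Slepian–Kahane interpolation between that process and the true one. The third gives almost sure bounds on the number of pairs of points of the trajectory at each distance, using coupling, hitting-time and concentration estimates.

Bovier and Gayrard [BG] proved the companion theorem in which the environment is fixed instead of the walk. It covers the same range of parameters, and holds almost surely for $p>4$ and in probability for $p=3,4$. They use the Durrett–Resnick criterion together with the computations of [BBC]. We do not reprove their theorem. Subexponential time scales are treated in [BGü, BGŠ], and Černý [Č] presents the method of [BBC] for independent energies. I know of no earlier proof of Theorem 1 that avoids the computations of [BBC].

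### What is new

The main contribution is the proof of Theorem 1 in Sections 2–5. It needs no auxiliary block process and no Gaussian interpolation.

- The high-dimensional integral is replaced by the convergence of a covariance matrix.
- The interpolation is replaced by conditioning on a single Gaussian variable.
- The random walk estimates are replaced by one Fourier bound and a birthday bound.

Beyond elementary probability, the proof uses two textbook facts about weak convergence, stated in Section 5.

The last two sections are supplements and are not needed for Theorem 1. Section 6 deduces the aging theorem of [BBC]. Section 7 shows that $\zeta(p)$ can be replaced by the static critical inverse temperature $\beta_c(p)$, and by nothing larger. To my knowledge this last result and the formula for $K$ are new.

The ingredients have classical sources. Comparing a sum with its version conditioned on one term is the coupling form of the Stein–Chen method, applied to Gaussian exceedances in [HJ]. Deriving a differential equation for a transform goes back to Stein and Tikhomirov [Ti]. The local limit of a Gaussian process near a high value is due to Pickands [Pi], and the formula for $K$ resembles the Dieker–Yakir formula for Pickands' constant [DY].

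### Conventions

We write $\mathsf P,\mathsf E$ for probability and expectation given $\mathcal Y$. Throughout, $\alpha<1$ and $N$ is large. A sequence is *negligible* if it is $O(N^{-k})$ for every $k$. We fix an integer $T\ge1$ and set
$$n=\lfloor Tr\rfloor,\qquad m=2\lceil N^{1/5}\rceil,\qquad\delta=N^{-2/5}.$$
Thus $m^2/N\to0$ and $N\delta^2=N^{1/5}$. Since $p\ge3$, also $N\delta^p\to0$. The indices $i,j$ range over $\{0,\dots,n-1\}$.

## 2. Two Gaussian bounds

Put $R_{ij}=R(Y(i),Y(j))$ and $c_{ij}=R_{ij}^p$. Under $\mathsf P$ the vector $(\eta_j)$ is Gaussian, with mean $-\gamma N$ and covariance $\beta^2Nc_{ij}$. The density of each $\eta_j$ is exactly
$$\frac\kappa r\,e^{-\alpha y}\,e^{-y^2/(2\beta^2N)}.\tag{1}$$

If $x_j\ge0$ are independent of the exponentials, then Jensen's inequality and subadditivity give
$$\mathsf E\Big[1\wedge\sum e_jx_j\Big]\le\mathsf E\Big[1\wedge\sum x_j\Big]\le\sum\mathsf E[1\wedge x_j].$$
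We use this without comment. By (1), for $s>0$,
$$\mathsf E[1\wedge sw_j]\le\frac\kappa r\int(1\wedge se^y)e^{-\alpha y}\,dy=\frac{\kappa}{\alpha(1-\alpha)}\,\frac{s^\alpha}r.\tag{2}$$
So $\bar S_N(T)$ is tight, and the sum of the $w_j$ over any $\mathcal Y$-measurable set of $o(r)$ indices tends to $0$ in $\mathsf P$-probability.

Next let
$$U_{ij}=\eta_j-c_{ij}\eta_i .$$
Under $\mathsf P$ the vector $(U_{ij})_j$ is independent of $\eta_i$. Conditioning on $\eta_i=y$ therefore amounts to replacing each $\eta_j$ by
$$U_{ij}+c_{ij}y=\eta_j+c_{ij}(y-\eta_i).\tag{3}$$

**Lemma 2.** *For $x\in[-1,1]$ let $q=q(x)=\max(x^p,0)$ and $\psi(x)=\exp\big(-\frac{a^2N}2\frac{1-q}{1+q}\big)$. Then $\mathsf E[1\wedge e^{U_{ij}}]\le\psi(R_{ij})$.*

*Proof.* Let $q=q(R_{ij})$. The Gaussian variable $U_{ij}$ has mean $-\gamma N(1-c_{ij})\le-\gamma N(1-q)$ and variance $\beta^2N(1-c_{ij}^2)\le\beta^2N(1-q^2)$. With $\theta=\alpha/(1+q)\in(0,1)$,
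$$\mathsf E[1\wedge e^{U_{ij}}]\le\mathsf Ee^{\theta U_{ij}}\le\exp\big(-\theta\gamma N(1-q)+\tfrac12\theta^2\beta^2N(1-q^2)\big)=\psi(R_{ij}).\qquad\square$$

Directly from the definition,
$$r\psi(x)=\sqrt N\,e^{a^2Nq/(1+q)}\ge1,\qquad\psi(x)\le e^{-a^2N(1-|x|)/4}.\tag{4}$$

## 3. Most indices are good

Seen from $i$, the indices fall into three classes:

- the *window* $A_i=\{j:|j-i|\le m\}$;
- the *far* indices $F_i=\{j:|R_{ij}|\le\delta\}$;
- the set $B_i$ of all remaining indices.

The first two classes are disjoint, since one step changes an overlap by at most $2/N$. We measure the third by the $\mathcal Y$-measurable quantity
$$\Delta_i=\frac{|B_i|}r+\mathsf E\Big[1\wedge\sum_{j\in B_i}e^{U_{ij}}\Big].$$
The next lemma is the only place where the assumption $a<\zeta(p)$ is used.

**Lemma 3.** *If $a<\zeta(p)$, then $\max_i\mathbb E\Delta_i$ is negligible.*

*Proof.* By Lemma 2 and (4), $\Delta_i\le2\sum_{j\in B_i}\psi(R_{ij})$. Since $R_{ij}$ has the law of $R_{0,|i-j|}$, it suffices to show that
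$$\sum_{m<k<n}\mathbb E\big[\psi(R_{0k});\,|R_{0k}|>\delta\big]$$
is negligible.

The characters $\prod_{l\in S}\sigma_l$ are eigenfunctions of the walk, with eigenvalues $1-2|S|/N$. Let $M$ be the average of $N$ independent uniform signs. Fourier inversion gives, for every $\sigma$,
$$\mathbb P(Y(k)=\sigma)=2^{-N}\sum_{S\subset\{1,\dots,N\}}\Big(1-\frac{2|S|}N\Big)^k\prod_{l\in S}\sigma_l\le\mathbb E|M|^k\le\begin{cases}(m/N)^{m/2},&k\ge m,\\ 3\cdot2^{-N},&k>N^2.\end{cases}\tag{5}$$
The first case holds because $\mathbb EM^m\le(m-1)!!\,N^{-m/2}$. The second holds because $\mathbb E|M|^k\le2^{1-N}+(1-2/N)^k$.

*Terms with $m<k\le N^2$.* At most $2(N+1)^{m/4}$ vertices lie within distance $m/4$ of $\mathbf 1$ or $-\mathbf 1$. If $Y(k)$ is any other vertex, then $\psi(R_{0k})\le e^{-a^2m/8}$ by (4). So these terms sum to at most
$$N^2\Big[2\big((N+1)m^2/N^2\big)^{m/4}+e^{-a^2m/8}\Big],$$
which is negligible.

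*Terms with $k>N^2$.* By (5) and the entropy bound for binomial coefficients, $\mathbb P(R_{0k}=x)\le3e^{-NI(x)}$ for each of the $N+1$ possible values $x$. By (4), these terms sum to at most
$$3T\sqrt N\sum_{|x|>\delta}\exp\Big(N\Big[\frac{a^2q(x)}{1+q(x)}-I(x)\Big]\Big).\tag{6}$$
The definition of $\zeta=\zeta(p)$ gives $q/(1+q)\le I(x)/\zeta^2$. Also $I(x)\ge x^2/2$. Each summand is therefore at most $\exp(-\frac12(1-a^2/\zeta^2)N^{1/5})$, so (6) is negligible. $\square$

Call $i$ *good* if both of the following hold.

- **(G1)** $m\le i<n-m$, and the $2m$ steps from time $i-m$ to time $i+m$ flip distinct coordinates.
- **(G2)** $\Delta_i\le1/N$.

**Lemma 4.** *If $\max_i\mathbb E\Delta_i$ is negligible, then almost surely all but $o(r)$ indices are good.*

*Proof.* Apply Markov's inequality twice. The probability that more than $r/N$ indices violate (G2) is at most $TN^2\max_i\mathbb E\Delta_i$, which is summable in $N$.

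A given window contains a repeated coordinate with probability at most $2m^2/N\to0$. These events are independent for $|i-j|\ge2m$. So the number of such windows has mean $o(r)$ and variance at most $4mn$. It exceeds its mean by $r/N$ with probability at most $4mnN^2/r^2$, which is also summable. The Borel–Cantelli lemma finishes the proof. $\square$

From now until the end of Section 6, fix a realization of the walks for which the conclusion of Lemma 4 holds for every integer $T$. All limits are taken under $\mathsf P$.

## 4. The cluster around a good index

Let $Q_i=\sum_{j\in A_i}e_je^{U_{ij}}$. Since $U_{ii}=0$, we have $Q_i\ge e_i$.

**Lemma 5.** *For any choice of good indices $i=i_N$, the pair $(e_i,Q_i)$ converges in law to $(\hat e_0,Q)$. If $j=j_N\in F_i$ is also good, then $(e_i,Q_i)$ and $(e_j,Q_j)$ converge jointly to two independent copies of $(\hat e_0,Q)$. The same holds along any subsequence of $N$.*

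*Proof.* By (G1), $R_{i+k,i+l}=1-2|k-l|/N$ for $|k|,|l|\le m$. Hence, for fixed $k,l$,
$$\mathsf EU_{i,i+k}=-\gamma N(1-c_{i,i+k})\to-2p\gamma|k|,$$
$$\operatorname{Cov}(U_{i,i+k},U_{i,i+l})=\beta^2N(c_{i+k,i+l}-c_{i,i+k}c_{i,i+l})\to2p\beta^2(|k|+|l|-|k-l|).$$
The limits are the mean and covariance of $W$.

If $j\in F_i$, every overlap between the two windows is at most $\delta+4m/N\le2\delta$ in absolute value. So the windows are disjoint, and
$$|\operatorname{Cov}(U_{i,i+k},U_{j,j+l})|\le4\beta^2N(2\delta)^p\to0 .$$
This proves both claims for the sums truncated to $|k|\le k_0$, for any fixed $k_0$. The truncation error is small uniformly in $N$, because Lemma 2 and (4) give
$$\mathsf E\Big[1\wedge\sum_{k_0<|k|\le m}e_{i+k}e^{U_{i,i+k}}\Big]\le\sum_{|k|>k_0}e^{-a^2|k|/2}.\qquad\square$$

## 5. Proof of Theorem 1

Fix a continuous function $f:[0,T]\to[0,\infty)$ and put
$$f_j=f\big((j+1)/r\big),\qquad X=\sum_jf_jw_j,\qquad\varphi_N(\lambda)=\mathsf Ee^{-\lambda X},\qquad J=K\int_0^Tf(t)^\alpha\,dt .$$
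We will show that $\varphi_N(1)\to e^{-J}$.

We have $-\varphi_N'(\lambda)=\sum_i\mathsf E[f_iw_ie^{-\lambda X}]$. In the $i$-th term, condition on $\eta_i=y$. By (3), this replaces $X$ by
$$X^{i,y}=\sum_jf_je_je^{U_{ij}+c_{ij}y}.$$
With (1) we obtain the exact identity
$$-\varphi_N'(\lambda)=\kappa\int_{\mathbb R}e^{-\alpha y}e^{-y^2/(2\beta^2N)}G_N(\lambda,y)\,dy,\qquad G_N(\lambda,y)=\frac1r\sum_i\mathsf E\big[f_ie_ie^y\,e^{-\lambda X^{i,y}}\big].\tag{7}$$
Since $X^{i,y}\ge f_ie_ie^y$, each expectation in $G_N$ is at most $\min(\|f\|_\infty e^y,1/\lambda)$.

In Steps 1 and 2, $\lambda>0$ and $y\in\mathbb R$ are fixed.

**Step 1: conditioning adds one cluster.** We claim that
$$X^{i,y}=f_ie^yQ_i+X+o_{\mathsf P}(1),\tag{8}$$
where $o_{\mathsf P}(1)$ tends to $0$ in probability, uniformly over good $i$. Split $X^{i,y}$ according to the three classes of indices.

- On $A_i$ we have $c_{ij}\to1$ and $f_j-f_i\to0$ uniformly. Since $Q_i$ is tight, this part is $f_ie^yQ_i+o_{\mathsf P}(1)$.
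- The part over $B_i$ is at most $\|f\|_\infty e^{|y|}\sum_{j\in B_i}e_je^{U_{ij}}$. This is $o_{\mathsf P}(1)$ by (G2).
- For $j\in F_i$, the $j$-th term is $f_jw_je^{c_{ij}(y-\eta_i)}$. Since $\eta_i/N$ is tight and $N\delta^p\to0$,
$$\max_{j\in F_i}|c_{ij}(y-\eta_i)|\le\delta^p|y-\eta_i|=o_{\mathsf P}(1).\tag{9}$$
As $X$ is tight, this part is $\sum_{j\in F_i}f_jw_j+o_{\mathsf P}(1)$. At most $2m+1+r/N$ indices lie outside $F_i$, so by (2) it equals $X+o_{\mathsf P}(1)$.

This proves (8).

**Step 2: the clusters average out.** Let
$$\xi_i=f_ie_ie^y\exp(-\lambda f_ie^yQ_i)\in[0,1/\lambda].$$
Insert (8) into $G_N$. The $e_i$ are uniformly integrable, and the $o(r)$ bad indices contribute $o(1)$. Hence
$$G_N(\lambda,y)=\mathsf E\Big[e^{-\lambda X}\cdot\frac1r\sum_i\xi_i\Big]+o(1).$$

Define the continuous function $g(t)=\mathbb E[f(t)\hat e_0e^y\exp(-\lambda f(t)e^yQ)]$. By Lemma 5 and boundedness,
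$$\mathsf E\xi_i-g\big((i+1)/r\big)\to0,\qquad\operatorname{Cov}(\xi_i,\xi_j)\to0,$$
uniformly over good $i$ and good $j\in F_i$. (For uniformity, choose the worst indices for each $N$ and pass to a subsequence along which $f_i$ and $f_j$ converge.)

By Lemma 4 and (G2), these are all but $o(r^2)$ of the pairs $(i,j)$. So $r^{-1}\sum_i\xi_i$ converges in $L^2$ to the constant $G(\lambda,y)=\int_0^Tg(t)\,dt$. Therefore
$$G_N(\lambda,y)-\varphi_N(\lambda)G(\lambda,y)\to0.\tag{10}$$

**Step 3: the differential equation.** For $s>0$ we have $\int e^{(1-\alpha)y}\exp(-se^y)\,dy=\Gamma(1-\alpha)s^{\alpha-1}$. By the definition of $K$,
$$\kappa\int e^{-\alpha y}G(\lambda,y)\,dy=\alpha J\lambda^{\alpha-1}.$$
Together with (7), this gives
$$\varphi_N'(\lambda)+\alpha J\lambda^{\alpha-1}\varphi_N(\lambda)=\kappa\int e^{-\alpha y}\Big[\varphi_N(\lambda)G(\lambda,y)-e^{-y^2/(2\beta^2N)}G_N(\lambda,y)\Big]dy .$$
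The bracket tends to $0$ pointwise by (10). Its absolute value is at most $T\min(\|f\|_\infty e^y,1/\lambda)$. The integral of this bound against $e^{-\alpha y}dy$ is a constant times $\lambda^{\alpha-1}$, which is integrable on $(0,1)$. By dominated convergence,
$$e^J\varphi_N(1)-1=\int_0^1e^{J\lambda^\alpha}\big(\varphi_N'(\lambda)+\alpha J\lambda^{\alpha-1}\varphi_N(\lambda)\big)\,d\lambda\longrightarrow0 .$$

**Step 4: the topology.** We use two standard facts.

- Random finite measures on $[0,T]$ converge in law, for the weak topology, if their Laplace functionals converge to that of the limit for every continuous $f\ge0$ [Ka, Theorem 16.16].
- Nondecreasing càdlàg functions on $[0,T]$ converge in $M_1$ if they converge pointwise on a dense set containing $0$ and $T$ [Wh, Corollary 12.5.1].

Now $X=\int f\,d\bar S_N$, and $e^{-J}$ is the Laplace functional of the measure $dV_\alpha(K\,\cdot)$. By the first fact, $d\bar S_N$ converges in law to this measure. By the second, the map from a measure to its distribution function is $M_1$-continuous at every measure with no atom at $0$. So $\bar S_N$ converges in law to $V_\alpha(K\,\cdot)$ in $M_1$ on $[0,T]$. This holds for every integer $T$, and $V_\alpha$ has no fixed jump times, so the convergence holds on $[0,\infty)$.

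**The function $\zeta$.** The function $(1+x^{-p})I(x)$ tends to $\infty$ as $x\downarrow0$, and its derivative tends to $+\infty$ as $x\uparrow1$. So its minimum is attained in $(0,1)$, where the function is strictly increasing in $p$. Hence $\zeta$ is strictly increasing.

For any $x_0\in(0,1)$, treating $x\le x_0$ and $x\ge x_0$ separately gives
$$\min\big(\tfrac12x_0^{2-p},\,2I(x_0)\big)\le\zeta(p)^2\le2I(1)=2\log2 .$$
Letting $p\to\infty$ and then $x_0\uparrow1$ shows that $\zeta(p)\to\sqrt{2\log2}$.

For $p=3$ the function is convex, by the power series of $I$. Its values at $0.69$, $0.70$ and $0.71$ are $1.05899$, $1.05889$ and $1.05932$ to five decimals. Hence $1.0288<\zeta(3)<1.0291$. (The approximation given in [BBC] for this number is $1.0291$.)

This completes the proof of Theorem 1. $\blacksquare$

## 6. First supplement: aging

For $x\ge0$ define the integer $\tau(x)$ by $\sum_{k<\tau(x)}w_k\le x<\sum_{k\le\tau(x)}w_k$. The state of the dynamics at time $xe^{\gamma N}$ is $Y(\tau(x))$. Let
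$$\mathrm{Asl}_\alpha(v)=\frac{\sin\alpha\pi}\pi\int_0^vu^{\alpha-1}(1-u)^{-\alpha}\,du .$$

**Theorem 6** ([BBC, Theorem 1.2]). *Under the assumptions of Theorem 1, for all $t,s>0$ and $\varepsilon\in(0,1)$, almost surely*
$$\mathsf P\big(R_{\tau(t),\tau(t+s)}\ge1-\varepsilon\big)\to\mathrm{Asl}_\alpha\big(t/(t+s)\big).$$

*Proof.* Fix $\ell>0$ and call $i<n$ *deep* if $\eta_i\ge-\ell$. We first show that for any sequence $\rho_N\to0$, the following holds with probability tending to one:

$(*)$ any two deep indices with $|i-j|>m$ satisfy $|i-j|>\rho_Nr$ and $|R_{ij}|\le\delta$.

Let $F_i'=\{j\in F_i:|j-i|\le\rho_Nr\}$. By (1) and (3), the probability that $(*)$ fails is at most
$$\kappa\int_{-\ell}^\infty e^{-\alpha y}\,\frac1r\sum_i\mathsf P\big(\exists j\in B_i\cup F_i':\ U_{ij}+c_{ij}y\ge-\ell\big)\,dy .$$
For fixed $y$, the inner probability tends to $0$ uniformly over good $i$. For $B_i$ this follows from (G2). For $F_i'$ it follows from (9), because $|F_i'|=o(r)$ and $\mathsf P(\eta_j\ge-\ell-1)=O(1/r)$. Lemma 4 and dominated convergence now prove the claim.

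Let $L(x)=\inf\{u:V_\alpha(Ku)>x\}$. The arcsine law for stable subordinators [Be, Chapter III] states that
$$\mathbb P\big(L(x)=L(x')\big)=\mathrm{Asl}_\alpha(x/x')\qquad(0<x<x').$$
Since $\{\tau(x)\ge\lfloor ur\rfloor\}=\{\bar S_N(u)\le x\}$, Theorem 1 shows that $\tau/r\to L$ in finite-dimensional distributions.

Choose $h>0$ small, then $T$ large, then $\ell$ large. By Skorokhod's representation theorem we may couple $L$ with the $N$-th system and choose $\rho_N\to0$ so that, for large $N$, the following hold outside an event of arbitrarily small probability.

1. $L$ is constant on $[x-h,x+h]$ for both $x\in\{t,t+s\}$, and $L(t+s)<T-1$.
2. $|\tau(x\pm h)/r-L(x)|\le\rho_N/2$ for both $x\in\{t,t+s\}$.
3. The non-deep indices $j<n$ have total weight $\sum w_j<h$. (By (1), the mean of this sum is at most $\kappa Te^{-(1-\alpha)\ell}/(1-\alpha)$.)
4. Property $(*)$ holds.

Let $x\in\{t,t+s\}$. By item 3, $\tau$ takes a deep value $i_x$ somewhere on $[x-h,x]$ and a deep value $i_x'$ somewhere on $[x,x+h]$. By item 2, both lie within $\rho_Nr/2$ of $rL(x)$. So $(*)$ gives
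$$i_x\le\tau(x)\le i_x'\le i_x+m .$$

If $L(t)=L(t+s)$, then $(*)$ also gives $|i_t-i_{t+s}|\le m$. Hence $R_{\tau(t),\tau(t+s)}\ge1-6m/N$.

If $L(t+s)-L(t)>\rho_N+m/r$, then $|i_t-i_{t+s}|>m$. Hence $(*)$ gives $|R_{\tau(t),\tau(t+s)}|\le\delta+4m/N$.

The remaining case has probability tending to $0$. The theorem now follows from the arcsine law. $\blacksquare$

## 7. Second supplement: the optimal threshold

Define
$$Z(b)=2^{-N}\sum_\sigma e^{b\sqrt NH(\sigma)-b^2N/2},\qquad\Phi(b)=\lim_{N\to\infty}\frac1N\mathbb E\log Z(b).$$
The limit exists [Pa], and $\Phi\le0$ because $\mathbb EZ(b)=1$. The static critical inverse temperature is
$$\beta_c(p)=\sup\{b\ge0:\Phi(b)=0\}.$$
The number $\zeta(p)$ is Talagrand's lower bound for $\beta_c(p)$ [Ta]. The numerical values in [Ch], divided by $\sqrt2$ to match our normalization, give $\beta_c(3)\approx1.085$, compared with $\zeta(3)\approx1.029$.

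**Theorem 7.** *Let $p\ge3$ and $0<\gamma<\beta^2$.*

1. *If $\gamma<\beta_c(p)\beta$, then the conclusions of Theorems 1 and 6 hold.*
2. *If $\gamma>\beta_c(p)\beta$, then almost surely $\bar S_N(T)\to0$ in $\mathsf P$-probability for every $T$.*

We make no claim at equality. The proof of the first part uses the planting argument of [AC], in the form used for spin glasses in [EMS, E].

We need Gaussian concentration. The variable $\log Z(b)$ is a $b\sqrt N$-Lipschitz function of independent standard Gaussians, so for $u>0$,
$$\mathbb P\big(|\log Z(b)-\mathbb E\log Z(b)|>uN\big)\le2e^{-u^2N/(2b^2)}.\tag{11}$$
The same bound holds if a deterministic function is added to $H$. We also use the elementary inequality $1\wedge\sum x_j\le1\wedge\sum x_j^\alpha$ for $x_j\ge0$.

*Proof of part 2.* Use (2) for the indices $j\le N^2$. For the other indices, average over the walk with $H$ fixed, using Jensen's inequality and (5). This gives
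$$\mathbb E[1\wedge\bar S_N(T)]\le O(N^2/r)+\mathbb E\Big[1\wedge\sum_{j>N^2}e^{\alpha\eta_j}\Big]\le O(N^2/r)+\mathbb E\big[1\wedge3T\sqrt N\,Z(a)\big].$$
Since $\Phi(a)<0$, the right side is exponentially small by (11). It is therefore summable in $N$, so $\mathsf E[1\wedge\bar S_N(T)]\to0$ almost surely.

*Proof of part 1.* It suffices to prove the conclusion of Lemma 3 for $a<\beta_c(p)$. Choose $b>a$ with $\Phi(b)=0$, and $\varepsilon\in(0,1)$ with $a^2\varepsilon^{1/3}\le1/4$. Let
$$D_i=\{j\in B_i:\ |j-i|>N^2,\ c_{ij}>\varepsilon\}.$$
Then
$$\Delta_i\le2\sum_{j\in B_i\setminus D_i}\psi(R_{ij})+\frac{|D_i|}r+\mathsf E\Big[1\wedge\sum_{j\in D_i}e^{\alpha U_{ij}}\Big].$$

The first term has negligible mean by the proof of Lemma 3. Indeed, the sum (6) is now restricted to $x^p\le\varepsilon$, and there $a^2q(x)\le a^2\varepsilon^{1/3}x^2\le I(x)/2$. By (5), the second term has mean at most $3T(N+1)e^{-N\delta^2/2}$, which is also negligible.

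For the third term, multiply the whole path coordinatewise by $Y(i)$. This preserves all overlaps, and hence the conditional law of $(U_{ij})_j$. The new path is at $\mathbf 1$ at time $i$, and its position at time $j$ has the law of $Y(|j-i|)$. Write $c(\sigma)=R(\sigma,\mathbf 1)^p$. Averaging over the walk as in part 2 bounds the mean of the third term by $\mathbb E[1\wedge3T\sqrt N\,\Theta]$, where
$$\Theta=2^{-N}\sum_{\sigma:\,c(\sigma)>\varepsilon}\exp\Big(a\sqrt NH(\sigma)-\frac{a^2N}2+a\,c(\sigma)\big(aN-\sqrt NH(\mathbf 1)\big)\Big).$$

Put $u=\varepsilon a(b-a)/8$. Outside an event of exponentially small probability, $\sqrt NH(\mathbf 1)\ge-(b-a)N/2$. In that case
$$\Theta\le e^{-4uN}Z^*,\qquad Z^*=2^{-N}\sum_\sigma\exp\Big(a\sqrt NH(\sigma)-\frac{a^2N}2+abNc(\sigma)\Big).$$

The variable $Z^*$ is $Z(a)$ evaluated at the shifted field $H+b\sqrt Nc$. By the Gaussian shift formula, and then by the symmetry of the hypercube,
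$$\mathbb P(Z^*\le2)=\mathbb E\big[e^{b\sqrt NH(\mathbf 1)-b^2N/2};\,Z(a)\le2\big]=\mathbb E\big[Z(b);\,Z(a)\le2\big]\ge e^{-o(N)}.$$
The last inequality holds because $\mathbb P(Z(a)\le2)\ge1/2$, while $N^{-1}\log Z(b)\to0$ in probability by (11) and the choice of $b$.

Now apply (11) to $Z^*$. The lower bound just proved forces $\mathbb E\log Z^*\le2uN$ for large $N$. Applying (11) again, $Z^*\le e^{3uN}$ outside an event of exponentially small probability. Thus $\Theta\le e^{-uN}$ outside such an event, and the third term has negligible mean, uniformly in $i$. $\blacksquare$
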